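\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow,curve,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ck}{\mathcal K}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\cv}{\mathcal V}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Set}{\mathbf{Set}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mk}{Mk}
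\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\coker}{coker}

\def\ox{\otimes}
\def\x{\times}

\begin{document}

\title{On normalizing skew monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lack and Street showed that a skew monoidal category with suitable coequalizers has a universal replacement whose right unit map is invertible. We normalize on both sides, and we do so without hypotheses: every skew monoidal category has a universal replacement by an ordinary multicategory with initial unit, and this embeds in a genuine monoidal category with the same monoids. If there are pushouts preserved by tensoring on the right, the multicategory is itself a skew monoidal category with both unit maps invertible. We also determine exactly when the modules over the unit, with their balanced maps, form a skew monoidal category, and we give examples which show the limits of such universal properties.
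\end{abstract}

\maketitle

\section{Introduction}

If $\cc$ is a skew monoidal category \cite{Szl-skew}, with unit $I$ and not necessarily invertible structure maps
$$\alpha\colon (XY)Z\to X(YZ),\qquad \lambda\colon IX\to X,\qquad \rho\colon X\to XI,$$
then tensoring on the right with $I$ is a monad. On its category $\cc^I$ of algebras one can try to define a product $\wedge$ by means of the coequalizer
\begin{equation}\label{eq:coeq}
\xymatrix@C3pc{(XI)Y \ar@<.7ex>[r]^-{x1} \ar@<-.7ex>[r]_-{(1\lambda)\alpha} & XY \ar[r]^-{q} & X\wedge Y,}
\end{equation}
where $x$ is the action on $X$. The normalization theorem of Lack and Street \cite[Theorem~8.1]{LS} says that this succeeds if the coequalizers exist in $\cc$ and are preserved by tensoring on the right. Then $\cc^I$ is skew monoidal with $\rho$ invertible, and it is universal among such skew monoidal categories equipped with a (lax) monoidal functor to $\cc$. In particular it has the same monoids as $\cc$.

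The same product was found independently by Szlach\'anyi \cite{Szl-modules}, who developed an enriched version under the same exactness assumption and gave conditions for $\cc^I$ to be monoidal. The case where $\cc$ has one object is treated in \cite{Szl-monoids}, and an application to operadic categories in \cite[Section~9]{Lack-operadic}. In these works the construction itself inverts only $\rho$; whether $\lambda$ or $\alpha$ becomes invertible depends on $\cc$.

Our aim is to dispense with the exactness assumption and to deal with $\lambda$ and $\alpha$ as well. We use the skew multicategories of Bourke and Lack \cite{BL}. The first result, which combines Theorems~\ref{thm:main} and~\ref{thm:envelope}, has no hypotheses:

\begin{quote}
For every skew monoidal category $\cc$, there is a universal ordinary multicategory $N\cc$ with initial unit and a morphism $N\cc\to\cc$. It embeds fully in a monoidal category $\cv$, and both morphisms $\cc\leftarrow N\cc\to\cv$ induce equivalences on monoids.
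\end{quote}

\noindent
The second, Theorem~\ref{thm:two-sided}, involves no multicategories:

\begin{quote}
If $\cc$ has pushouts preserved by tensoring on the right, then $N\cc$ is a skew monoidal category with both $\lambda$ and $\rho$ invertible. It is monoidal if, in addition, $\alpha$ is invertible in $\cc$ and tensoring on the left preserves pushouts.
\end{quote}

\noindent
The universal property of $N\cc$ refers to domains with initial unit. A larger construction $\cc^\sharp$ handles domains whose unit need not be initial; there the factorization is required to be bijective on maps out of the unit.

The theorem of Lack and Street follows from the first half of the construction, and Theorem~\ref{thm:criterion} gives its conclusion under a strictly weaker hypothesis. In Section~\ref{sect:mw} we apply the results to the formal mw-monads of \cite{LS} and to relative monads. The latter were known to be monoids in a monoidal category when the root functor is ``well-behaved'' \cite{ACU}, and in general to be monoids in a skew multicategory \cite{AM,LR}; we obtain a monoidal category for every root. In the last section we show that neither the use of multicategories nor the condition on maps out of the unit can be dropped, and that in general no monoidal category has the universal property of $N\cc$.

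Several ingredients are known. Section~\ref{sect:modules} adapts to the skew setting the bimodule construction of Leinster \cite{Leinster}, together with its universal property due to Cruttwell and Shulman \cite[Proposition~5.14]{CS}. The condition on maps out of the unit goes back to Eilenberg and Kelly \cite{EK}. The objects of $N\cc$ are pointed $I$-modules, which appear in \cite{BHL} with the tensor product inherited from $\cc$. The category $\cv$ is a modification of the free strict monoidal category on a multicategory \cite{Hermida,Leinster}. The main new ingredient is the multicategory of marked objects in Section~\ref{sect:marked}.

\section{Review of skew multicategories}

We begin with the definitions and the one result that we need from \cite{BL}. Hom-sets are small, but collections of objects may be large.

\begin{definition}
A {\em skew multicategory} $\ca$ has
\begin{itemize}
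\item objects $X,Y,Z,\ldots$
\item {\em loose} maps $X_1,\dots,X_n\to Y$ for $n\ge0$, and {\em tight} maps for $n\ge1$
\item functions $j$ from tight maps to loose maps; we put $jf=f$ if $f$ is loose
\item tight identity maps
\item an associative and unital substitution $g(f_1,\dots,f_m)$, whose result is tight exactly when $g$ and $f_1$ are tight.
\end{itemize}
Applying $j$ to $g$ or to $f_1$ has the effect of applying $j$ to $g(f_1,\dots,f_m)$, while applying it to any other $f_i$ has no effect.
\end{definition}

The underlying category of $\ca$ consists of the tight unary maps. Ordinary multicategories are the case where $j$ is bijective. Morphisms preserve all the structure; transformations have tight components and are natural with respect to all maps. We write $[\cd,\ca]$ for the resulting category. If $1$ is the terminal multicategory, then $[1,\ca]$ is the category of {\em monoids} in $\ca$.

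We often describe substitutions using variables, as in $g(a,f(b,c))$, and use a dash for inputs which are left alone. If one side of an equation is loose, it is understood that $j$ is applied to the other.

A map $\theta\colon X_1,\dots,X_k\to V$ is {\em left universal} if, for all $n\ge 0$, substituting it in the first input gives a bijection from tight maps $V,Z_1,\dots,Z_n\to W$ to maps $X_1,\dots,X_k,Z_1,\dots,Z_n\to W$ of the same kind, tight or loose, as $\theta$. A {\em unit} is an object $I$ with a left universal nullary map $u$.

\begin{theorem}[{\cite[Section~4 and Theorem~6.1]{BL}}]\label{thm:BL}
The 2-category of skew monoidal categories, monoidal functors, and monoidal transformations is 2-equivalent to that of the skew multicategories which have a unit and, for all $X$ and $Y$, a left universal tight map $X,Y\to XY$.
\end{theorem}

We treat this as an identification. The tight and loose maps of a skew monoidal category are the morphisms out of the left-bracketed products $X_1\cdots X_n$ and $IX_1\cdots X_n$ respectively. The function $j$ is restriction along $\lambda1\cdots1$, and substitution of $f$ in the first input of a tight map is restriction along $f1\cdots1$. Writing $a\ox b$ for the universal binary map, we have
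$$\alpha((a\ox b)\ox c)=a\ox(b\ox c),\qquad \lambda(u\ox a)=a,\qquad \rho(a)=a\ox u.$$

\begin{definition}
A skew multicategory with a unit is {\em right normal} if, for $1\le i\le n$, substitution of $u$ gives a bijection from tight maps $X_1,\dots,X_i,I,X_{i+1},\dots,X_n\to Y$ to tight maps $X_1,\dots,X_n\to Y$. It is {\em normal} if it is also an ordinary multicategory. A skew multicategory is {\em pointed} if there is exactly one nullary map into each object; in the presence of a unit, this says that $I$ is initial.
\end{definition}

In a skew monoidal category this substitution is restriction along $\rho_{X_1\cdots X_i}1\cdots1$. Thus right normality means that $\rho$ is invertible, and normality that both $\lambda$ and $\rho$ are.

Suppose that $\ca$ has a unit. For each $X$ there is a unique tight $l\colon I,X\to X$, written $r\cdot a$, with $l(u,-)=j1_X$. By substituting $u$ for $r$ we see that
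\begin{equation}\label{eq:left}
r\cdot u=r\qquad\text{and}\qquad r\cdot f(a_1,\dots,a_n)=f(r\cdot a_1,a_2,\dots,a_n)
\end{equation}
for all tight $f$. In particular $(r\cdot r')\cdot a=r\cdot(r'\cdot a)$.

\begin{remark}\label{rmk:test}
The tight map corresponding to a loose map $f$ under the universal property of $u$ is $r\cdot f$. It follows that in a right normal skew multicategory, substitution of $u$ in any one input of type $I$ is bijective on loose maps too. So any equation between parallel maps can be tested by substituting $u$ in such an input.
\end{remark}

\section{Modules}\label{sect:modules}

In this section we normalize on the right, using no colimits. Let $\ca$ be a skew multicategory with a unit.

\begin{definition}
A {\em module} is an object $X$ with a tight map $x\colon X,I\to X$, written $a\cdot r$, such that $a\cdot u=a$ and $(a\cdot r)\cdot r'=a\cdot(r\cdot r')$. A tight or loose map $f\colon X_1,\dots,X_n\to Y$ between modules is {\em balanced} if
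\begin{align*}
r\cdot f(a_1,\dots,a_n)&=f(r\cdot a_1,\dots,a_n)\\
f(\dots,a_i\cdot r,a_{i+1},\dots)&=f(\dots,a_i,r\cdot a_{i+1},\dots)\qquad(1\le i<n)\\
f(a_1,\dots,a_n\cdot r)&=f(a_1,\dots,a_n)\cdot r.
\end{align*}
For $n=0$ these are replaced by the single equation $r\cdot f=f\cdot r$.
\end{definition}

There is one equation for each of the $n+1$ gaps in the list of inputs. For tight $f$ the first is automatic, by \eqref{eq:left}. Thus in a skew monoidal category $\cc$, the modules and the tight balanced unary maps form the category $\cc^I$.

Identities are balanced, and if $f$ is balanced so is $jf$. Suppose that $h$ is obtained by substituting a balanced $f$ in one input of a balanced $g$. At a gap between two inputs of $f$, the equation for $h$ follows from that for $f$; at a gap not adjacent to $f$, from that for $g$. At the gap just to the left of $f$, we use the equation for $g$ to produce $r\cdot f(b_1,\dots)$, and then that for $f$ to turn this into $f(r\cdot b_1,\dots)$. At the gap just to the right we use $f$ and then $g$. If $f$ is nullary these two gaps coincide, and we use $g$, then $r\cdot f=f\cdot r$, then $g$ again. When $f$ is loose its equations hold only after applying $j$; this suffices, since either $h$ is loose or $f$ is not in the first input.

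So there is a skew multicategory $\Mod\ca$ of modules and balanced maps, with a forgetful morphism $U\colon\Mod\ca\to\ca$.

\begin{proposition}\label{prop:mod}
The skew multicategory $\Mod\ca$ is right normal. For every right normal skew multicategory $\cd$, composition with $U$ is an isomorphism $[\cd,\Mod\ca]\cong[\cd,\ca]$.
\end{proposition}

\proof
By \eqref{eq:left}, the map $l\colon I,I\to I$ makes $I$ a module, and $u$ and all the maps $l$ are balanced. Each action $x$ is balanced by its associative law. Hence the inverse bijections $f\mapsto f(u,-)$ and $g\mapsto r\cdot g$ preserve balanced maps, and $u$ is a unit in $\Mod\ca$. Substitution of $u$ after the $i$th input has inverse $g\mapsto g(\dots,a_i\cdot r,\dots)$, because $a_i\cdot u=a_i$ and, for balanced $f$,
$$f(\dots,a_i\cdot r,u,\dots)=f(\dots,a_i,r\cdot u,\dots)=f(\dots,a_i,r,\dots).$$

Now let $\cd$ be right normal. Each of its objects has a unique tight $x\colon X,I\to X$ with $x(-,u)=1$. By Remark~\ref{rmk:test}, these are module structures, and every map of $\cd$ is balanced. Given $M\colon\cd\to\ca$, define $m\colon I\to MI$ by $m(r)=r\cdot Mu$, and define an action on $MX$ by
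$$a\cdot r=Mx(a,m(r)).$$
Substituting $u$ for $r$ shows that $r\cdot a=Ml(m(r),a)$, and then \eqref{eq:left} gives $m(r\cdot r')=Ml(m(r),m(r'))$; also $m(u)=Mu$. Therefore the module axioms for $MX$, and the equations making $Mf$ balanced, are obtained from the corresponding equations in $\cd$ by applying $M$ and substituting $m$. Thus $M$ lifts to $\Mod\ca$.

If $*$ denotes the actions in any lifting, then since $Mx$ and $Mu$ are balanced,
$$a*r=Mx(a,Mu)*r=Mx(a,Mu*r)=Mx(a,r\cdot Mu),$$
so the lifting is unique. Finally, if $\varphi\colon M\to M'$ is a transformation, naturality and \eqref{eq:left} give $\varphi(Mx(a,r\cdot Mu))=M'x(\varphi a,r\cdot M'u)$, so its components are balanced.
\endproof

\section{Marked objects}\label{sect:marked}

What prevents the tight maps from forming an ordinary multicategory is that substituting a nullary map in the first input produces a loose map. To get around this, we specify which nullary maps may be used, and make a tight lifting of each such substitution part of the data. Let $\ca$ be any skew multicategory.

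\begin{definition}
A {\em marked object} is an object $X$ with a set $S_X$ of {\em marks} and, for each $s\in S_X$, a nullary map $es$ into $X$. A {\em prefix} for a list $X_1,\dots,X_n$ of marked objects is an element $s$ of $S_{X_1}\x\dots\x S_{X_k}$ for some $0\le k\le n$; it is {\em complete} if $k=n$. A {\em marked map} $f\colon X_1,\dots,X_n\to Y$ consists of
\begin{itemize}
\item a loose map $\bar f\colon X_1,\dots,X_n\to Y$
\item for each prefix $s$ of length $k<n$, a tight $f_s\colon X_{k+1},\dots,X_n\to Y$ with $jf_s=\bar f(es_1,\dots,es_k,-)$
\item for each complete prefix $s$, a mark $f_s\in S_Y$ with $ef_s=\bar f(es_1,\dots,es_n)$.
\end{itemize}
\end{definition}

The component $f_\emptyset$ at the empty prefix determines $\bar f$. So a marked map is equally a family $(f_s)$ such that, whenever a prefix $s$ is extended by one mark $t$,
\begin{equation}\label{eq:step}
f_s(et,-)=jf_{s,t},
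\end{equation}
with $e$ in place of $j$ if $(s,t)$ is complete. A nullary marked map into $Y$ is just a mark of $Y$.

The identity has components $1_\emptyset=1$ and $1_s=s$. To define $h=g(f^1,\dots,f^m)$, put $\bar h=\bar g(\bar f^1,\dots,\bar f^m)$. Given an incomplete prefix $s$, let $f^p$ be the map which has the first input not covered by $s$. Write $s=(s^1,\dots,s^p)$, where $s^i$ is a prefix for $f^i$ and is complete for $i<p$. Then $t=(f^1_{s^1},\dots,f^{p-1}_{s^{p-1}})$ is a prefix for $g$, and we put
\begin{equation}\label{eq:subst}
h_s=g_t(f^p_{s^p},\bar f^{p+1},\dots,\bar f^m).
\end{equation}
This is tight, and $jh_s$ is as required because $et_i=\bar f^i(es^i)$. If $s$ is complete, we put $h_s=g_t$ with $t=(f^1_{s^1},\dots,f^m_{s^m})$.

The identity laws are immediate. For associativity, consider a tree of marked maps with three levels, and a prefix for its leaves. If the prefix is complete, the two ways of substituting agree by associativity of composition of functions. If not, consider the path from the first uncovered leaf to the root. By \eqref{eq:subst}, both ways of substituting have the following effect. The subtrees to the left of the path are evaluated to marks; each map on the path is replaced by its component at these marks; each map $f$ to the right of the path is replaced by $\bar f$; and the resulting tree is composed in $\ca$. So they agree by associativity in $\ca$.

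We thus have an ordinary multicategory $\Mk\ca$. By \eqref{eq:subst}, there is a morphism $U\colon\Mk\ca\to\ca$ which sends $f$ to $f_\emptyset$ or $\bar f$, according as $f$ is regarded as tight or loose. Moreover, if we regard marks as nullary maps, then
\begin{equation}\label{eq:recover}
f_s=f(s,-)_\emptyset .
\end{equation}
Write $\Pt\ca$ for the full submulticategory of objects with exactly one mark; it is pointed. Write $[\cd,\Mk\ca]_0$ for the full subcategory of $[\cd,\Mk\ca]$ consisting of the morphisms $F$ which, for each $X$, map the nullary maps into $X$ bijectively to those into $FX$.

\begin{proposition}\label{prop:mk}
For every ordinary multicategory $\cd$, composition with $U$ is an equivalence $[\cd,\Mk\ca]_0\simeq[\cd,\ca]$.
\end{proposition}

\proof
Given $M\colon\cd\to\ca$, mark $MX$ by the set of nullary maps $s$ into $X$, with $es=Ms$. Send a map $f$ to the marked map whose component at an incomplete prefix $s$ is the image under $M$ of the tight map $f(s,-)$, and at a complete one is $f(s)$. This preserves substitution: for $h=g(f^1,\dots,f^m)$ in $\cd$, formula \eqref{eq:subst} is the image under $M$ of
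$$h(s,-)=g(t,-)\bigl(f^p(s^p,-),f^{p+1},\dots,f^m\bigr),\qquad t_i=f^i(s^i),$$
while for complete $s$ we have $h(s)=g(t)$. So $M$ lifts to an object of $[\cd,\Mk\ca]_0$.

Let $F$ and $G$ be objects of this category, and $\varphi\colon UF\to UG$ a transformation. A lifting $\psi$ of $\varphi$ must send the mark $Fs$ to $Gs$, by naturality at the nullary map $s$. Every mark of $FX$ is uniquely of this form, and $\varphi$ is natural at $s$, so this defines a marked map $\psi_X\colon FX\to GX$. It remains to compare $\psi(Ff)$ with $Gf(\psi,\dots,\psi)$. Substituting a prefix $Fs$ in these gives the corresponding two maps for $f(s,-)$. Their components at $\emptyset$ agree: by naturality of $\varphi$ if $s$ is incomplete, and by definition of $\psi$ if it is complete. Now apply \eqref{eq:recover}.
\endproof

\begin{proposition}\label{prop:normal}
If $\ca$ is right normal then $\Mk\ca$ and $\Pt\ca$ are normal. The unit is $I$ with the single mark $u$.
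\end{proposition}

\proof
Let $g\colon X_1,\dots,X_n\to Y$ be a marked map and let $0\le i\le n$. We need a unique marked map $f$, with an extra input $I$ in position $i+1$, such that $f(-,u,-)=g$. By Remark~\ref{rmk:test} there is exactly one choice of $\bar f$. Consider a prefix $s$ for $f$, of length $k$.

If $k<i$, then \eqref{eq:subst} requires that substituting $u$ in $f_s$ should give $g_s$. By right normality there is a unique such $f_s$, and $jf_s=\bar f(es,-)$ since this holds after substituting $u$.

If $k=i$, the only requirement is $jf_s=\bar f(es,-)$. By Remark~\ref{rmk:test} this is equivalent to $f_s(u,-)=\bar g(es,-)$, which has a unique tight solution because $u$ is a unit.

If $k>i$, then $s_{i+1}=u$, and $f_s$ must be the component of $g$ at the prefix obtained by deleting this entry. It satisfies the required condition since $g$ does.
\endproof

For $\ca$ with a unit, define
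$$\ca^\sharp=\Mk(\Mod\ca)\qquad\text{and}\qquad N\ca=\Pt(\Mod\ca).$$
If $\cd$ is pointed, a morphism $\cd\to\ca^\sharp$ is bijective on nullary maps exactly when it lands in $N\ca$. The three propositions above therefore combine to give our main result.

\begin{theorem}\label{thm:main}
Let $\ca$ be any skew monoidal category, or more generally any skew multicategory with a unit. Then $\ca^\sharp$ and $N\ca$ are normal multicategories, and $N\ca$ is pointed. Composition with the forgetful morphisms gives equivalences
\begin{align*}
[\cd,\ca^\sharp]_0&\simeq[\cd,\ca]&&\text{for every normal $\cd$,}\\
[\cd,N\ca]&\simeq[\cd,\ca]&&\text{for every pointed normal $\cd$.}
\end{align*}
In particular, $N\ca\to\ca$ induces an equivalence on monoids.
\end{theorem}

We shall refer to $N\ca$ as the {\em two-sided normalization} of $\ca$.

\section{Monoidal envelopes}

We next embed a pointed normal multicategory $\cm$ in a monoidal category, without creating any new monoids. Recall that each object of $\cm$ has canonical actions $l$ and $x$, and that all maps are balanced. Observe also that the notion of pointed normal multicategory is unchanged by reversing the order of inputs.

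The free strict monoidal category on $\cm$ has lists of objects as its objects, with concatenation as tensor product. A morphism $K\to(Y_1,\dots,Y_m)$ is a list $(f_1,\dots,f_m)$ of maps, where $f_i$ has codomain $Y_i$ and the domains concatenate to $K$. Let $\cv$ be the quotient of the full subcategory of non-empty lists by the congruence generated by
\begin{equation}\label{eq:slide}
(1_K,x,1_Y,1_L)\sim(1_K,1_X,l,1_L)\colon (K,X,I,Y,L)\to(K,X,Y,L),
\end{equation}
for all objects $X,Y$ and all possibly empty lists $K,L$. Concatenation induces a strictly associative tensor product on $\cv$.

The morphisms $(u,1_L)\colon L\to(I,L)$ are natural in $L$. They are invertible in $\cv$: it suffices to treat $L=(Y)$, where $l$ is a left inverse, and the other composite is
$$(1_I,l)\circ(u,1_I,1_Y)\sim(x,1_Y)\circ(u,1_I,1_Y)=(1_I,1_Y).$$
Symmetrically, the $(1_L,u)\colon L\to(L,I)$ form a natural isomorphism. The triangle axiom holds because both of the resulting maps $(K,L)\to(K,I,L)$ are $(1_K,u,1_L)$. So $\cv$ is monoidal, with unit $(I)$.

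Since every map of $\cm$ is balanced, the congruence is trivial on morphisms into a list of length one. Also, morphisms $(I)\to(Y)$ correspond to nullary maps by substitution of $u$, and the unit isomorphisms of $\cv$ are given by insertion of $u$. Thus $X\mapsto(X)$ identifies $\cm$ with a full submulticategory of $\cv$.

\begin{theorem}\label{thm:envelope}
The embedding $\cm\to\cv$ induces an equivalence on monoids. Consequently, for every skew monoidal category, or skew multicategory with a unit, $\ca$, there is a monoidal category $\cv$ containing $N\ca$ as a full submulticategory, such that both of $\ca\leftarrow N\ca\to\cv$ induce equivalences on monoids.
\end{theorem}

\proof
We must show that every monoid $L=(Y_1,\dots,Y_m)$ in $\cv$ is isomorphic to a list of length one. If not, then after deleting entries isomorphic to $I$ we may suppose that there are no such entries and that $m\ge2$.

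Call a map of $\cm$ with codomain $Y$ {\em trivial} if it factorizes through the unique $i\colon I\to Y$. Every nullary map is trivial. We claim that triviality of the first component of a morphism is invariant under the congruence. It is enough to compare the two morphisms obtained by composing the two sides of \eqref{eq:slide} with some $h$ before and some $k$ after. If the domain of $k_1$ contains neither $X$ nor $Y$, the first components are equal. They are also equal if it contains both, as $k_1$ is balanced. Otherwise it ends at $X$, and then, again since $k_1$ is balanced, the first components have the form
$$g(a_1,\dots,a_p)\cdot w(b_1,\dots,b_n)\qquad\text{and}\qquad g(a_1,\dots,a_p),$$
where $w$ is the component of $h$ at the displayed copy of $I$. If $g=i(v)$ then $g\cdot w=i(v\cdot w)$ is trivial. Conversely, if $g\cdot w$ is trivial, substitute the unique nullary maps for $b_1,\dots,b_n$. This turns $w$ into $u$, so that $g=g\cdot u$ is trivial. This proves the claim.

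Let $(\mu_1,\dots,\mu_m)\colon(L,L)\to L$ represent the multiplication. As $m\ge 2$, either the domain of $\mu_1$ lies in the first copy of $L$, or that of $\mu_m$ lies in the second; by symmetry suppose the former. The left unit law says that substituting nullary maps throughout the first copy of $L$ gives a morphism congruent to the identity. Its first component is nullary, so by the claim $1_{Y_1}$ is trivial. Then $Y_1$ is a retract of the initial object $I$, and so is isomorphic to $I$: a contradiction.

The second assertion follows from Theorem~\ref{thm:main} on taking $\cm=N\ca$.
\endproof

\section{Representability}

Now let $\cc$ be a skew monoidal category. We ask when $\Mod\cc$ and $N\cc$ are again skew monoidal categories.

If $Y$ is a module and $X$ is any object, then $XY$ is a module via $(a\ox b)\cdot r=a\ox(b\cdot r)$. If $X$ is a module too, the parallel maps in \eqref{eq:coeq} send $(a\ox r)\ox b$ to $(a\cdot r)\ox b$ and to $a\ox(r\cdot b)$. They lie in $\cc^I$, by \eqref{eq:left}, and have the common section $\rho1$.

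\begin{theorem}\label{thm:criterion}
The skew multicategory $\Mod\cc$ is a skew monoidal category if and only if the coequalizers \eqref{eq:coeq} exist in $\cc^I$ and are preserved by all finite composites of the functors $-\wedge Z\colon\cc^I\to\cc^I$. In that case $(\cc^I,\wedge)$ is the universal right normal skew monoidal category with a monoidal functor to $\cc$.
\end{theorem}

\proof
By left universality of $X,Y\to XY$ in $\cc$, we have for each $n\ge0$:
\begin{itemize}
\item[$(*)$] tight balanced maps $X,Y,Z_1,\dots,Z_n\to W$ correspond to tight balanced maps $XY,Z_1,\dots,Z_n\to W$ whose restrictions along the parallel pair in \eqref{eq:coeq} agree.
\end{itemize}
Indeed, agreement of the restrictions is the equation at the gap between $X$ and $Y$, and the later gaps match up. Taking $n=0$, we see that the tight balanced maps out of $X,Y$ have a representing object exactly when the coequalizer exists in $\cc^I$. Suppose that these all exist, and write $q$ also for the universal map $X,Y\to X\wedge Y$.

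Put $\Phi P=(\cdots(P\wedge Z_1)\cdots)\wedge Z_n$. Let $R_n$ be the statement that, for all modules $P,Z_1,\dots,Z_n,W$, repeated substitution of $q$ gives a bijection from $\cc^I(\Phi P,W)$ to the tight balanced maps $P,Z_1,\dots,Z_n\to W$. This function is natural in $P$, and $R_0$ is trivial. Given $R_n$, it follows from $(*)$ that $R_{n+1}$ holds if and only if every such $n$-fold composite $\Phi$ preserves the coequalizers. Finally, all the $R_n$ hold if and only if all the $q$ are left universal. The result follows by Theorem~\ref{thm:BL} and Proposition~\ref{prop:mod}.
\endproof

\begin{remark}
Suppose, as in \cite{LS}, that the coequalizers exist in $\cc$ and are preserved by repeated tensoring on the right. They then lift to $\cc^I$. Each map in $(*)$ factorizes uniquely through $q1\cdots1$, and the factorization is balanced because all maps $q1\cdots1$ are epimorphisms. So $q$ is left universal, and we recover \cite[Theorem~8.1]{LS}. The next example shows that our hypothesis is strictly weaker.
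\end{remark}

\begin{example}
Write $A[2]$ for the kernel of multiplication by $2$ on an abelian group $A$. The groups equipped with a homomorphism $d\colon A[2]\to A[2]$ with $d^2=0$ are the algebras for a monad $TA=A\oplus A[2]$ on $\Ab$. Let $F\dashv G$ be the corresponding adjunction, with unit $\eta$ and counit $\varepsilon$. Put $H(A,d)=F(\coker d)$, where $\coker d=A/d(A[2])$. This endofunctor $H$ of $\Ab^T$ is a composite of left adjoints.

Let $\cc=\bn\x\Ab$, with $\bn$ discrete, and define
$$(m,X)\ox(n,Y)=(m+n,GH^nFX),\qquad I=(0,0).$$
Take $\alpha$ to be given by the maps $GH^p\varepsilon H^nF$, and take $\rho=\eta$ and $\lambda=0$. The pentagon is naturality of $\varepsilon$, the two axioms involving both $\alpha$ and $\rho$ are triangle identities, and the other two concern maps out of $0$.

Here $\cc^I=\bn\x\Ab^T$. The parallel pair for $(m,A)$ and $(n,B)$ is the image under $H^n$ of the canonical presentation of $A$. So $(m,A)\wedge(n,B)=(m+n,H^nA)$, and Theorem~\ref{thm:criterion} applies. For $n=1$, the map underlying $q$ is the image under $T$ of $A\to\coker d$. Take $A=\bz/2\oplus\bz/4$ with $d(1,0)=(0,2)$ and $d(0,2)=0$. Then $A[2]\to(\coker d)[2]$ is not surjective, so $q$ is not even an epimorphism in $\cc$, and the hypothesis of \cite{LS} fails.
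\end{example}

We turn to the two-sided normalization. Its underlying category is $I/\cc^I$.

\begin{theorem}\label{thm:two-sided}
Let $\cc$ be a skew monoidal category with pushouts, preserved by tensoring on the right.
\begin{enumerate}
\item $N\cc$ is a skew monoidal category with $\lambda$ and $\rho$ invertible. The tensor product of $e\colon I\to X$ and $I\to Y$ is given by the pushout
$$\xymatrix{
I\wedge Y \ar[r]^-{\lambda} \ar[d]_{e\wedge1} & Y \ar[d] \\
X\wedge Y \ar[r] & X\boxtimes Y.}$$
For every normal skew monoidal category $\cd$ with initial unit, the forgetful functor induces an equivalence between monoidal functors $\cd\to N\cc$ and monoidal functors $\cd\to\cc$.
\item If also $\alpha$ is invertible in $\cc$, and tensoring on the left preserves pushouts, then $N\cc$ is a monoidal category.
\end{enumerate}
If pushouts are replaced by small connected colimits in the hypotheses, then $\cc^\sharp$ is likewise normal skew monoidal, respectively monoidal, and $[\cd,\cc^\sharp]_0\simeq[\cd,\cc]$ for every normal skew monoidal category $\cd$.
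\end{theorem}

\proof
The universal properties and normality come from Theorem~\ref{thm:main}. We treat $N\cc$ and $\cc^\sharp$ together; ``colimit'' will mean pushout or small connected colimit as appropriate.

The coequalizer of a reflexive pair is the pushout of its two maps, so $\cc$ has reflexive coequalizers preserved by tensoring on the right. Since $-\ox I$ preserves colimits, $\cc^I$ has them, formed as in $\cc$. The functor $-\wedge Z$ is a coequalizer of functors which preserve colimits, and so preserves them too. By Theorem~\ref{thm:criterion}, $\Mod\cc$ is a right normal skew monoidal category.

(1) For marked modules $X$ and $Y$, let $X\boxtimes Y$ be the universal module equipped with maps
$$\kappa\colon X\wedge Y\to X\boxtimes Y,\qquad \kappa_s\colon Y\to X\boxtimes Y\quad(s\in S_X)$$
such that $\kappa(es\wedge1)=\kappa_s\lambda$. This is a connected colimit, and is the displayed pushout when $X$ has one mark. Mark it by $S_X\x S_Y$, with $e(s,t)=\kappa_s(et)$. By \eqref{eq:step}, there is a marked map $\theta\colon X,Y\to X\boxtimes Y$ with components $\kappa$, $\kappa_s$, and $(s,t)$.

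For a marked map $g\colon X\boxtimes Y,Z_1,\dots,Z_n\to W$, the composite $f=g(\theta,-)$ has components
$$f_\emptyset=g_\emptyset(\kappa,-),\qquad f_s=g_\emptyset(\kappa_s,-),\qquad f_{s,t,\ldots}=g_{(s,t),\ldots}.$$
Conversely, for any $f$, condition \eqref{eq:step} at the empty prefix says that $f_\emptyset$ and the $f_s$ form a cocone on the diagram defining $X\boxtimes Y$, tensored on the right with $Z_1,\dots,Z_n$. So they determine a unique $g_\emptyset$, and the last formula determines the other components of $g$. Condition \eqref{eq:step} holds for $g$ at the empty prefix because $g_\emptyset(e(s,t),-)=f_s(et,-)$, and at longer prefixes because it holds for $f$. Thus $\theta$ is left universal, and Theorem~\ref{thm:BL} applies.

(2) In a skew monoidal category, $\alpha$ is invertible exactly when every tight ternary map is uniquely of the form $g(a,b\ox c)$ with $g$ tight. We first check this for $\Mod\cc$. Let $f\colon X,Y,Z\to W$ be tight and balanced. Since $\alpha$ is invertible in $\cc$, it corresponds to a morphism $X(YZ)\to W$, and the equation $f(a,b\cdot r,c)=f(a,b,r\cdot c)$ says that this coequalizes the image under $X\ox-$ of the pair defining $Y\wedge Z$. So $f=g(1,q)$ for a unique tight $g\colon X,Y\wedge Z\to W$ in $\cc$. The two equations needed for $g$ to be balanced hold after substituting $q$, since $f$ and $q$ are balanced. These substitutions are restriction along the epimorphisms $(1q)\alpha$ and $((1q)\alpha)1$, so $g$ is balanced.

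We now work in $\cc^I$, where $\alpha$ and $\rho$ are invertible and $\wedge$ preserves colimits in each variable. By the axiom $(1\wedge\lambda)\alpha(\rho\wedge1)=1$, each $1\wedge\lambda$ is invertible. Applying $P\wedge-$ to the colimit defining $Y\boxtimes Z$, we deduce that $1\wedge\kappa$ is invertible, and hence so is
$$\beta_P=(1\wedge\kappa)\alpha\colon(P\wedge Y)\wedge Z\to P\wedge(Y\boxtimes Z)$$
for every module $P$. For a marked map $g\colon X,Y\boxtimes Z\to W$, the composite $f=g(1,\theta)$ has components
$$f_\emptyset=g_\emptyset\beta_X,\qquad f_s=g_s\kappa,\qquad f_{s,t}=g_s\kappa_t,\qquad f_{s,t,w}=g_{s,(t,w)}.$$
Given any $f$, these equations determine $g_\emptyset$ since $\beta_X$ is invertible, $g_s$ by the universal property of $Y\boxtimes Z$, and the marks directly. The condition $g_\emptyset(es\wedge1)=g_s\lambda$ becomes, on composing with the isomorphism $\beta_I$, condition \eqref{eq:step} for $f$ at the empty prefix. The remaining condition holds because $g_s(e(t,w))=f_{s,t}(ew)=ef_{s,t,w}$. So $f=g(1,\theta)$ for a unique $g$, as required.
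\endproof

\begin{example}\label{ex:action}
Let $\cc=\Set\x\Set$, with $(A,X)\ox(B,Y)=(A\x B,X\x B)$ and unit $(1,\emptyset)$. A monoid in $\cc$ is an ordinary monoid together with a set on which it acts on the right. Here $\alpha$ and $\rho$ are invertible but $\lambda\colon(B,\emptyset)\to(B,Y)$ is not, and right normalization has no effect. The two-sided normalization consists of the pairs $(A,X)$ with $A$ pointed, and is monoidal with
$$(A,X)\boxtimes(B,Y)=(A\x B,\;X\x B+Y).$$
\end{example}

\section{Formal mw-monads and relative monads}\label{sect:mw}

Let $i\colon A\to B$ be a morphism in a bicategory $\ck$, with a right adjoint $i^*$. As explained in \cite[Section~7]{LS}, the category $\ck(A,B)$ is skew monoidal with $g\ox f=gi^*f$, unit $i$, and invertible $\alpha$; its monoids are the {\em formal mw-monads}. In \cite[Theorem~8.2]{LS} these are identified with monoids in the monoidal category $\ck(B,B)$, provided that $i$ is opmonadic and certain coequalizers are preserved. Theorems~\ref{thm:envelope} and~\ref{thm:two-sided} supply a monoidal category for an arbitrary adjunction.

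\begin{corollary}
For any adjunction $i\dashv i^*$, the formal mw-monads are, up to equivalence, the monoids in $N\ck(A,B)$, and also those in its monoidal envelope. If $\ck(A,B)$ has pushouts, preserved by composition with endomorphisms of $A$ and of $B$, then $N\ck(A,B)$ is itself a monoidal category.
\end{corollary}

\begin{example}
Let $J\colon A\to B$ be any functor, and let $\ck$ be the bicategory of profunctors, in a universe for which $A$ and $B$ are small. Take $i=J_*$. The profunctors $T_*$ arising from functors $T\colon A\to B$ form a full sub-skew-multicategory $\ca$ of $\ck(A,B)$, which contains the unit. By the Yoneda lemma, a monoid structure on $T_*$ is given by natural maps $Ja\to Ta$ and $B(Ja,Ta')\to B(Ta,Ta')$, satisfying the three laws for a $J$-relative monad; compare \cite{ACU,AM}. Applying Theorem~\ref{thm:envelope} to $\ca$, we obtain a monoidal category whose category of monoids is equivalent to that of $J$-relative monads. No density or full faithfulness of $J$ is needed, nor any Kan extensions along it.
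\end{example}

\section{Obstructions}

Finally we examine whether the universal properties could be improved. The tool is that, in the presence of a terminal object, monoidal functors out of a single five-element monoidal poset detect both the objects and the tensor product. An object of a skew multicategory is {\em terminal} if every set of tight or loose maps into it with given domain is a singleton. If a skew monoidal category $\cc$ has a terminal object, then so do $\Mod\cc$ and $N\cc$.

\begin{proposition}\label{prop:rigid}
Let $W\colon\cn\to\cb$ be a morphism from a right normal skew monoidal category to a right normal skew multicategory with a terminal object. Suppose that $[\cd,W]\colon[\cd,\cn]\to[\cd,\cb]$ is an equivalence for $\cd=\cn$, and that either
\begin{enumerate}
\item[(a)] it is an equivalence for all monoidal categories $\cd$; or
\item[(b)] $\cn$ and $\cb$ are pointed and normal, and it is an equivalence for all monoidal categories $\cd$ with initial unit.
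\end{enumerate}
Then $W$ is an equivalence on underlying categories and is bijective on tight binary maps. If $\cb$ is a skew monoidal category, $W$ is a strong monoidal equivalence.
\end{proposition}

\proof
Taking $\cd=1$, we see that $W$ induces an equivalence on monoids. By Remark~\ref{rmk:test}, the unit is the initial monoid in each of $\cn$ and $\cb$, so $W$ preserves the unit. The terminal object of $\cb$ is the terminal monoid, and corresponds to a terminal monoid $t$ in $\cn$. The constant functor at $t$ is terminal in $[\cn,\cn]$, since its image is terminal in $[\cn,\cb]$. Hence there is a monoidal transformation $\tau$ from the identity to this constant functor. Now $\tau_t$ is a monoid endomorphism of $t$, and so is the identity. By naturality every $X\to t$ is equal to $\tau_X$, and $t$ is terminal in $\cn$.

Let $\cp$ be the monoid $\{1,a,b,c,\infty\}$ in which $ab=c$ and all other products of two non-identity elements are $\infty$. In case (a), order it with $\infty$ at the top and the other elements incomparable. In case (b), order it by $1\le a,b\le c\le\infty$. Either way it is a monoidal category, in which $1$ and $\infty$ are monoids. Consider those $M\colon\cp\to\cb$ for which $M1$ is an initial monoid and $M\infty$ a terminal one. We claim that they form a category equivalent to the category $\Bin\cb$ whose objects are tight binary maps $f\colon X,Y\to Z$, and whose morphisms are triples of tight unary maps commuting with these.

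The equivalence evaluates $M$ at $a,b\to c$. Maps with codomain $\infty$ involve no data or conditions, and no other map has $\infty$ as an input. If we substitute $u$ for all inputs $1$ of any other map, we obtain, up to $j$, either $u$, an identity, or $a,b\to c$; in case (b) the last two may also have nullary maps substituted in them, and these are unique in $\cb$. The images of all these are determined by $f$. Since $Mu$ is a unit, Remark~\ref{rmk:test} shows that $M$ is determined by $f$, and that we can define $M$ in this way for any $f$. To check that the result preserves substitution and $j$, we may again substitute $u$ for all inputs $1$, after which both sides reduce to the same map from the list above. In the same way, the component at $1$ of a transformation is forced by naturality at $u$, and all remaining naturality conditions reduce to the one at $f$. This proves the claim, and the same argument applies to $\cn$.

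As $W$ preserves and reflects initial and terminal monoids, the equivalence $[\cp,W]$ restricts to an equivalence $\Bin\cn\simeq\Bin\cb$. Every object of $\cb$ is an input of a binary map into the terminal object, so $W$ is essentially surjective. Morphisms from $(X,t\to t)$ to $(X',t\to t)$ are just maps $X\to X'$, so $W$ is fully faithful on underlying categories. Any tight $WX,WY\to WZ$ is isomorphic in $\Bin\cb$ to one in the image of $W$, and on lifting the three isomorphisms we see that it is the image of a map $X,Y\to Z$. If $Wf=Wf'$ for parallel $f$ and $f'$, then the identity triple lifts to a morphism $f\to f'$, whose components must be identities; so $f=f'$. Finally, if $\cb$ is skew monoidal, it follows that $W$ preserves the universal binary maps as well as the unit.
\endproof

Our first example shows that multicategories cannot be avoided in Proposition~\ref{prop:mod}, even when $\cc$ is complete and cocomplete. It is an instance of the non-associativity of cotensor products, for which see \cite{GP}.

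\begin{example}
Let $R$ be the coalgebra of integer-valued functions on the group of order two, regarded as a monoid in $\Ab^{\mathrm{op}}$. Let $\cc$ be the category of left $R$-modules in $\Ab^{\mathrm{op}}$; it is dual to the category of abelian groups with an involution. It is skew monoidal, with $R$ acting on $X\ox Y$ through $X$. The unit object is $R$, and $\lambda$ and $\rho$ are given by the action and by the unit of $R$. An object of $\cc^I$ is a group with two commuting involutions, left and right, and $X\wedge Y$ is the subgroup of $X\ox Y$ on which the right involution of $X$ agrees with the left involution of $Y$.

Suppose that $\cc$ had a right normalization $\cn$, in the sense of the universal property of \cite{LS}. Then Proposition~\ref{prop:rigid} would apply to the induced $\cn\to\Mod\cc$. The associativity map of $\cn$ would therefore show that $q(1,q)\colon X,Y,Z\to X\wedge(Y\wedge Z)$ factorizes through $(X\wedge Y)\wedge Z$. But take $X=Y=\bz$ and $Z=\bz/2$, with the right involution of $X$ equal to $-1$ and all others trivial. Then $X\wedge Y=0$, while $q(1,q)$ is the identity of $\bz/2$. So $\cc$ has no right normalization among skew monoidal categories.
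\end{example}

Next, the restriction on nullary maps in Theorem~\ref{thm:main} cannot be dropped.

\begin{example}
Let $\cc$ be as in Example~\ref{ex:action}. If a normal skew monoidal category were universal for all monoidal functors from normal skew monoidal categories to $\cc$, then by case (a) of Proposition~\ref{prop:rigid} it would be strong monoidally equivalent to $\cc$. This is impossible, since $\lambda$ is not invertible in $\cc$.
\end{example}

Lastly, one cannot ask in general for a monoidal category with the universal property of $N\cc$, which is why Theorem~\ref{thm:envelope} involves a span.

\begin{example}
Let $\cc$ be the ordered set $\bn\cup\{\infty\}$, with $a\ox b=a+b+ab^2$ and with $\infty$ absorbing. The least element $0$ is a two-sided unit. For finite $a,b,c$, put $w=b\ox c=b(1+c^2)+c$. Then
$$(a\ox b)\ox c=w+a(1+b^2)(1+c^2)\le w+a(1+w^2)=a\ox(b\ox c),$$
so $\cc$ is a pointed normal skew monoidal category with a terminal object. It is not monoidal, since $(1\ox1)\ox1=7$ and $1\ox(1\ox1)=13$. By Proposition~\ref{prop:rigid}, there is no universal monoidal category with a monoidal functor to $\cc$, either among all monoidal categories or among those with initial unit.
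\end{example}

\begin{thebibliography}{99}

\bibitem{ACU}
T.~Altenkirch, J.~Chapman, and T.~Uustalu, \emph{Monads need not be endofunctors}, Log. Methods Comput. Sci. \textbf{11} (2015), no.~1:3.

\bibitem{AM}
N.~Arkor and D.~McDermott, \emph{The formal theory of relative monads}, J. Pure Appl. Algebra \textbf{228} (2024); arXiv:2302.14014.

\bibitem{BHL}
P.~Borthelle, T.~Hirschowitz, and A.~Lafont, \emph{A cellular Howe theorem}, Proceedings of LICS 2020.

\bibitem{BL}
J.~Bourke and S.~Lack, \emph{Skew monoidal categories and skew multicategories}, J. Algebra \textbf{506} (2018), 237--266; arXiv:1708.06088.

\bibitem{CS}
G.~S.~H. Cruttwell and M.~A. Shulman, \emph{A unified framework for generalized multicategories}, Theory Appl. Categ. \textbf{24} (2010), 580--655.

\bibitem{EK}
S.~Eilenberg and G.~M. Kelly, \emph{Closed categories}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 421--562.

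\bibitem{GP}
L.~Grunenfelder and R.~Par\'e, \emph{Families parametrized by coalgebras}, J. Algebra \textbf{107} (1987), 316--375.

\bibitem{Hermida}
C.~Hermida, \emph{Representable multicategories}, Adv. Math. \textbf{151} (2000), 164--225.

\bibitem{Lack-operadic}
S.~Lack, \emph{Operadic categories and their skew monoidal categories of collections}, arXiv:1610.06282.

\bibitem{LS}
S.~Lack and R.~Street, \emph{On monads and warpings}, arXiv:1408.4953.

\bibitem{Leinster}
T.~Leinster, \emph{Higher operads, higher categories}, London Math. Soc. Lecture Note Series 298, Cambridge University Press, 2004.

\bibitem{LR}
P.~B. Levy and M.~Rogers, \emph{What is a monoid?}, Proc. ACM Program. Lang., POPL 2026; arXiv:2504.12158.

\bibitem{Szl-skew}
K.~Szlach\'anyi, \emph{Skew-monoidal categories and bialgebroids}, Adv. Math. \textbf{231} (2012), 1694--1730.

\bibitem{Szl-monoids}
K.~Szlach\'anyi, \emph{Skew monoidal monoids}, arXiv:1501.00675.

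\bibitem{Szl-modules}
K.~Szlach\'anyi, \emph{On the tensor product of modules over skew monoidal actegories}, arXiv:1512.01353.

\end{thebibliography}

\end{document}
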